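\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\newcommand\RR{\mathbb{R}}
\newcommand\sO{\mathscr{O}}
\newcommand\sU{\mathscr{U}}
\newcommand\cB{\mathcal{B}}
\newcommand\cD{\mathcal{D}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\sfn{\mathsf{n}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Div}{div}

\begin{document}

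\title[Smooth solvability on arbitrary open sets]{Smooth solvability for boundary-degenerate elliptic and parabolic operators on arbitrary open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider linear, second-order operators with smooth coefficients whose principal part is an elliptic operator multiplied by a function that vanishes on the boundary of an open set. We prove that the conditions which are necessary for a maximum principle without boundary data are sufficient for the Cauchy problem to have solutions that are smooth up to the boundary. The open set is arbitrary, the order of vanishing is arbitrary, the drift need only point weakly inward, and the Fichera function may have either sign. Our estimates hold in the ordinary H\"older spaces, lose no derivatives, and have constants independent of the open set. For the elliptic equation, we prove that viscosity solutions are smooth at every degenerate boundary point from which the drift leads to a point of ellipticity, and we solve the partial Dirichlet problem when all such points have this property. We also obtain uniqueness in law for the associated diffusion.
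\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the theory of Fichera \cite{Fichera} and Ole{\u\i}nik and Radkevi\v{c} \cite{OR}, boundary data for a degenerate elliptic equation are prescribed wherever the Fichera function is negative. Feehan \cite{Feehan} showed that no data are needed for uniqueness along a boundary portion where the principal symbol vanishes and the drift points inward, provided the solution is sufficiently regular up to that portion. He also stressed the difficulty this creates: a class of functions small enough to give uniqueness may contain no solution.

The matching existence theorems have required additional structure, such as a smooth boundary and a fixed order of vanishing, a sign for the Fichera function, or a non-negative extension of the symbol across the boundary. In this article we remove all of these conditions for operators whose symbol degenerates through a smooth scalar factor. Among these operators are the Heston operator and the linearized porous medium operator, the two leading examples in \cite{Feehan}.

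\subsection{Boundary-degenerate operators}

Let $\sO\subset\RR^d$ be a non-empty open set, where $d\geq1$, and let
\begin{equation}\label{eq:A}
Au:=-\vartheta\tr(aD^2u)-\langle b,Du\rangle+cu .
\end{equation}
The coefficients $\vartheta,a,b,c$ are $C^\infty$ on $\RR^d$, and the matrix $a$ is symmetric and positive definite. The function $\vartheta$ may be negative outside $\sO$.

\begin{defn}[Admissible operator]\label{defn:admissible}
Let $\sU\subset\RR^d$ be open. We call $A$ \emph{admissible on $\sU$} if
\begin{enumerate}
\item $\vartheta\geq0$ on $\sO\cap\sU$ and $\vartheta=0$ on $\partial\sO\cap\sU$, and
\item no integral curve of $b$ in $\sU$ leaves $\bar\sO$ in forward time.
\end{enumerate}
A point $x\in\bar\sO\cap\sU$ is \emph{non-trapped} if the forward integral curve of $b$ in $\sU$ starting at $x$ meets $\{\vartheta>0\}$.
\end{defn}

If $\partial\sO\cap\sU$ is smooth, with inward unit normal $\vec n$, the second condition says that $\langle b,\vec n\rangle\geq0$. The Fichera function is $\langle b-aD\vartheta,\vec n\rangle$, and it is unrestricted. When $\sU=\RR^d$ and $\sO=\Int\bar\sO$, admissibility is \emph{equivalent} to the maximum principle (Lemma \ref{lem:mp}).

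\begin{defn}[Viscosity solution]
An upper semicontinuous function $u$ on $\bar\sO\cap\sU$ is a \emph{viscosity subsolution} to $Au=f$ if $A\varphi(x)\leq f(x)$ whenever $\varphi\in C^\infty(\RR^d)$ and $u-\varphi$ has a local maximum equal to zero at $x\in\bar\sO\cap\sU$. Supersolutions and solutions are defined accordingly.
\end{defn}

Thus the equation, and nothing else, is imposed at points of $\partial\sO\cap\sU$.

\subsection{Examples}

\begin{exmp}[Heston and porous medium operators]
These operators have $\vartheta=x_d$ and $b^d>0$ along the boundary of a half-space \cite{Feehan}. They are admissible and every point is non-trapped. Both properties persist if $x_d$ is replaced by any smooth function that is positive on the half-space and zero on its boundary.
\end{exmp}

\begin{exmp}[Isotropic diffusions]
Let $\sO$ be any bounded convex open set, let $\vartheta$ be positive on $\sO$ and zero on $\partial\sO$, and let $a=I$ and $b(x)=\eps(x^0-x)$, with $x^0\in\sO$ and $\eps>0$. These operators arise in the renormalization of interacting diffusions \cite{HS}. They are admissible and every point is non-trapped.
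\end{exmp}

\begin{exmp}[A domain with a cusp]
Let $\vartheta=x_1^3(1-x_1)-x_2^2$, $\sO=\{\vartheta>0\}$, and $b=\eps(\frac34-x_1,-x_2)$. Then $\langle b,D\vartheta\rangle\geq0$, so $A$ is admissible, and every point is non-trapped. The Fichera function takes negative values when $\eps>0$ is small.
\end{exmp}

\begin{exmp}[A trapped point]\label{exmp:trapped}
The operator $Au=-x^2(1-x)^2u''+2u$ is admissible for $\sO=(0,1)$. Taylor expansion at $0$ shows that $Au=x^2$ has no solution in $C^2[0,1]$.
\end{exmp}

\subsection{Summary of main results and outline}

Throughout, $s=k+\alpha$ with $k\geq2$ an integer and $0<\alpha<1$. We write $C^s(\bar\sO)$ for the restrictions to $\bar\sO$ of functions in the H\"older space $C^{k,\alpha}(\RR^d)$, and $\|u\|_s$ for the least norm of an extension. Similarly, $C^\infty(\bar\sO)$ consists of restrictions of functions in $C^\infty(\RR^d)$, and $u$ is \emph{smooth near $x$} if it agrees with such a restriction near $x$. When $\sO$ is bounded we assume, as we may, that $a$ is uniformly elliptic on $\RR^d$ and that the coefficients and each of their derivatives are bounded there.

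\begin{thm}[Smooth solvability of the Cauchy problem]\label{thm:main}
Let $\sO$ be a bounded open set and let $A$ be admissible on $\RR^d$. Then the closure $-\bar A$ of $-A|_{C^\infty(\bar\sO)}$ generates a positive, strongly continuous semigroup $(S_t)$ on $C(\bar\sO)$, with $\|S_t\|\leq\exp(-t\min_{\bar\sO}c)$, and the following hold.
\begin{enumerate}
\item\label{item:global} Each $S_t$ preserves $C^\infty(\bar\sO)$ and $C^s(\bar\sO)$, and
\[
\|S_tf\|_s\leq C_se^{\omega_st}\|f\|_s,\qquad t\geq0.
\]
The constants $C_s,\omega_s$ depend only on $d$, $s$, the ellipticity of $a$, and bounds for finitely many derivatives of the coefficients. They do not depend on $\sO$.
\item\label{item:smoothing} If $x$ is non-trapped, there are $T>0$ and a ball $B\ni x$ such that $f\mapsto S_Tf$ is bounded from $C(\bar\sO)$ to $C^s(\overline{\sO\cap B})$ for every $s$.
\end{enumerate}
\end{thm}

\begin{thm}[Regularity up to an arbitrary degenerate boundary]\label{thm:regularity}
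Let $\sO$ be any open set, let $A$ be admissible on $\sU$, and let $f\in C^\infty(\RR^d)$. Then every continuous viscosity solution to $Au=f$ on $\bar\sO\cap\sU$ is smooth near every non-trapped point.
\end{thm}

\begin{thm}[Existence for the elliptic problem]\label{thm:elliptic}
Let $\sO$ be a bounded open set.
\begin{enumerate}
\item\label{item:large} Suppose $A$ is admissible on $\RR^d$. If $\omega>\max\{\omega_s,\sup|c|\}$ and $f\in C^s(\bar\sO)$, then $(A+\omega)u=f$ has a unique solution $u\in C^s(\bar\sO)$.
\item\label{item:bijection} Suppose $A$ is admissible on $\RR^d$, every point of $\bar\sO$ is non-trapped, and $c>0$ on $\bar\sO$. Then $A$ is a bijection of $C^\infty(\bar\sO)$.
\item\label{item:dirichlet} Suppose $A$ is admissible on some $\sU\supset\sO$, every point of $\bar\sO\cap\sU$ is non-trapped, and $c>0$ on $\bar\sO$. Given $f\in C^\infty(\bar\sO)$ and $g\in C(\bar\sO)$, there is a bounded solution to $Au=f$ on $\bar\sO\cap\sU$ which is smooth near each point of that set. It tends to $g(x^0)$ at each $x^0\in\partial\sO$ where $\vartheta(x^0)>0$ and an exterior sphere condition holds.
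\end{enumerate}
\end{thm}

Item \eqref{item:dirichlet} is the partial Dirichlet problem of \cite{Feehan}, with degenerate boundary $\partial\sO\cap\sU$. Example \ref{exmp:trapped} shows that neither the largeness of $\omega$ nor the non-trapping hypothesis can simply be omitted. We make no assertion at points where the degenerate and Dirichlet portions meet. Nor do we treat symbols which lose only part of their rank. For those, derivatives can be lost, as the solutions $e^{-t\xi^2x_2}\cos(\xi x_1)$ to $u_t=x_2u_{x_1x_1}$ on a half-plane show.

In Section \ref{sec:applications} we deduce Theorems \ref{thm:regularity} and \ref{thm:elliptic}, and uniqueness in law, from Theorem \ref{thm:main}. The remaining sections prove Theorem \ref{thm:main}. In coordinates moving with the drift, the equation becomes $w_t=\theta Pw$ on a \emph{shrinking} domain, with $P$ elliptic (Section \ref{sec:shrinking}). Apart from a source term, $v=Pw$ solves $v_t=P(\theta v)$, whose Fichera function has the favorable sign. This gives energy estimates for $v$ which do not involve the geometry of the boundary (Section \ref{sec:energy}).

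We recover $w$ by integrating $\theta v$ in time, separately at each length scale (Section \ref{sec:schauder}). Where diffusion acts quickly at a given scale, the domain is necessarily fat at that scale, and the oscillation of $v$ decays fast enough to be integrated. Once diffusion has become slow, Taylor polynomials evolve by ordinary differential equations with controlled errors, and the shape of the domain is immaterial. Whitney's extension theorem assembles these estimates, and Section \ref{sec:proof} completes the proof.

\subsection{Comparison with previous research}

Ole{\u\i}nik \cite{Oleinik,OR} obtained smooth solutions when the characteristic form is non-negative on all of $\RR^d$, which excludes even $\vartheta=x_d$. Kohn and Nirenberg \cite{KN} work on smooth domains and impose data where the Fichera function is negative. The parabolic theorem of Chau and Weinkove \cite{CW} assumes Fichera's sign condition when $d\geq2$.

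When $\vartheta$ is a defining function for a smooth boundary, Schauder and $L^p$ theories are due to Goulaouic and Shimakura \cite{GS}, Daskalopoulos and Hamilton \cite{DH}, Koch \cite{Koch}, Fornaro, Metafune, Pallara, and Pr\"uss \cite{FMPP}, and Feehan and Pop \cite{FP}, among others. These are the closest predecessors of our results, and in their setting they give finer information. Uniform vanishing of order two or more along a smooth boundary is treated in \cite{Amann,HX}. Ethier \cite{Ethier} and Epstein and Mazzeo \cite{EM} handle corners for Kimura operators, which form a different class with a prescribed normal form. Swart \cite{Swart} and DeBlassie \cite{DeBlassie} study uniqueness for diffusions of our type in a ball.

Several ingredients of the proof are borrowed. That differentiation improves the drift at a degenerate boundary is familiar from \cite{DH,Ethier,FP}, and our energy estimates are in the tradition of \cite{KN}. Polynomial approximation on balls is Campanato's method \cite{Campanato}. Comparing a radius with $|\theta|^{1/2}+|D\theta|$ recalls the decomposition of Fefferman and Phong \cite{FeffermanPhong}. Lemma \ref{lem:step} uses the classical identification of a Bessel operator with a radial Laplacian.

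\subsection{Notation and conventions}

Let $J_xw$ denote the Taylor polynomial of degree $k$ of $w$ at $x$. For $w\in C^s(\bar\Omega)$, with $\Omega$ open, and $B$ an open ball or $\RR^d$, set
\[
|w|_B:=\max_{|\beta|\leq k}\sup_{\bar\Omega\cap B}|\partial^\beta w|,\qquad
[w]_B:=\max_{|\beta|\leq k}\ \sup_{x\neq y\in\bar\Omega\cap B}\frac{|\partial^\beta(w-J_xw)(y)|}{|x-y|^{s-|\beta|}} .
\]
Both are at most $C\|w\|_s$. Conversely, by Whitney's extension theorem \cite[Chapter VI, Theorem 4]{Stein}, the restriction of $w$ to any closed subset of $\bar\Omega\cap B$ extends to $\RR^d$ with $C^s$ norm at most $C(|w|_B+[w]_B)$. Here $C$ depends only on $d$ and $s$. Moreover, $\bigcap_sC^s(\bar\Omega)=C^\infty(\bar\Omega)$ when $\Omega$ is bounded \cite{Whitney34}. By the Arzel\`a--Ascoli theorem, closed balls in $C^s(\bar\Omega)$ are closed under pointwise limits.

We write $2B$ for the concentric double of a ball $B$, and $\osc_m(w,G)$ for the infimum of $\sup_G|w-Q|$ over polynomials $Q$ of degree at most $m$. We fix an integer $N\geq s+2+d/2$.

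\section{Applications of smooth solvability to boundary value problems}\label{sec:applications}

We first record the maximum principle, whose proof is independent of Theorem \ref{thm:main}. In the rest of this section we assume that theorem and derive its consequences.

\begin{lem}[Admissibility and the maximum principle]\label{lem:mp}
Let $A$ be admissible on $\sU$. If $u\in C^2(\RR^d)$ and $u|_{\bar\sO}$ has a local maximum at $x\in\sU$, then $Au(x)\geq c(x)u(x)$. Conversely, if this property holds with $\sU=\RR^d$, and $\sO=\Int\bar\sO$, then $A$ is admissible on $\RR^d$.
\end{lem}

\begin{proof}
The first assertion is clear if $x\in\sO$. If $x\in\partial\sO$, then $\vartheta(x)=0$, and differentiation along the integral curve from $x$ gives $\langle b,Du\rangle(x)\leq0$.

For the converse, $u(z)=-|z-x|^2$ shows that $\vartheta\geq0$ on $\bar\sO$. Let $y\notin\bar\sO$ and let $x\in\bar\sO$ be a nearest point to $y$. The function $u(z)=e^{-K|z-y|^2}$ gives, for all $K>0$,
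\[
\vartheta(x)\bigl(2K\langle a(x)(y-x),y-x\rangle-\tr a(x)\bigr)+\langle b(x),y-x\rangle\leq0 .
\]
Hence $\vartheta(x)=0$ and $\langle b(x),y-x\rangle\leq0$. Such points $x$ are dense in $\partial\sO$, and the last inequality implies forward invariance of $\bar\sO$ by the theorem of Bony and Brezis \cite{Bony,Brezis}.
\end{proof}

In particular, smooth solutions are viscosity solutions. We also use the stability of viscosity solutions under locally uniform limits \cite[Section 6]{CIL}.

\begin{prop}[Comparison principle for viscosity solutions]\label{prop:comparison}
Assume the hypotheses of Theorem \ref{thm:main}, that $c>0$ on $\bar\sO$, and that $f\in C(\bar\sO)$. Then $\bar A^{-1}f=\int_0^\infty S_tf\,dt$ is a viscosity solution to $Au=f$ on $\bar\sO$. It lies above every subsolution and below every supersolution.
\end{prop}

\begin{proof}
There are $\varphi_j\in C^\infty(\bar\sO)$ with $\varphi_j\to\bar A^{-1}f$ and $A\varphi_j\to f$ uniformly, which gives the first assertion. If $u$ is a subsolution and $u-\varphi_j$ attains its maximum $m_j$ at $x_j$, then $A\varphi_j(x_j)+c(x_j)m_j\leq f(x_j)$. Thus $\limsup m_j\leq0$. Supersolutions are treated in the same way.
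\end{proof}

We localize by the following observation. Let $A$ be admissible on $\sU$, let $0\leq\eta\in C_0^\infty(\RR^d)$ vanish outside $\sU$, and let $B_1$ be a ball containing $\supp\eta$. The integral curves of $\eta b$ are constant or are reparametrized integral curves of $b$ in $\sU$. Hence $\eta A$ is admissible on $\RR^d$ for the bounded open set $\sO\cap B_1$.

\begin{proof}[Proof of Theorem \ref{thm:regularity}]
Let $u$ be the solution and $x$ the non-trapped point. Choose $0\leq\eta\in C_0^\infty(\sU)$ which is positive along an integral curve from $x$ to $\{\vartheta>0\}$. Then $x$ is non-trapped for $A'=\eta A$. Let $(S_t)$ be the semigroup of $A'$ on $\overline{\sO\cap B_1}$.

Multiply $u$ by a function in $C_0^\infty(\sU)$ that equals one near $\supp\eta$. The product, still denoted $u$, is a continuous viscosity solution to $(A'+\omega)u=\eta f+\omega u$ on $\overline{\sO\cap B_1}$, for every $\omega$. For large $\omega$, Proposition \ref{prop:comparison} shows that $u$ lies in the domain of $\overline{A'}$ and that $\overline{A'}u=\eta f$. Therefore
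\[
u=S_Tu+\int_0^TS_t(\eta f)\,dt,\qquad T>0.
\]
By Theorem \ref{thm:main}, both terms are smooth near $x$ for a suitable $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:elliptic}]
For Item \eqref{item:large}, the function $u=\int_0^\infty e^{-\omega t}S_tf\,dt$ belongs to $C^s(\bar\sO)$, and mollification shows that $\bar A=A$ on that space. Uniqueness follows from Lemma \ref{lem:mp}. Item \eqref{item:bijection} follows from Proposition \ref{prop:comparison}, Theorem \ref{thm:regularity}, and a partition of unity.

For Item \eqref{item:dirichlet}, choose $0\leq\eta\in C_0^\infty(\RR^d)$ which vanishes outside $\sU$ and is positive on $\bar\sO\cap\sU$. Let $(S_t)$ be the semigroup of $\eta A$ on $\bar\sO$. For $\eps>0$, Proposition \ref{prop:comparison} provides a viscosity solution to
\[
\eta(Au_\eps-f)+\eps(u_\eps-g)=0\quad\text{on }\bar\sO .
\]
Testing with constants gives $|u_\eps|\leq\max\{\sup|f/c|,\sup|g|\}$, and so, for each $T$,
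\[
u_\eps=S_Tu_\eps+\int_0^TS_t(\eta f)\,dt+O(\eps)\quad\text{in }C(\bar\sO).
\]
By Theorem \ref{thm:main}, a subsequence converges locally uniformly on $\bar\sO\cap\sU$ to a function $u$ which is smooth near each point. By stability, $Au=f$.

Let $x^0$ be as in the statement, with $\bar B(y,R)\cap\bar\sO=\{x^0\}$, and set $\psi(z)=e^{-KR^2}-e^{-K|z-y|^2}$. For large $K$ we have $A\psi>0$ on a closed ball $\bar B$ centered at $x^0$. Given $\delta>0$, choose $K'$ so large that $\varphi=g(x^0)+\delta+K'\psi$ obeys $A\varphi\geq f$ and $\varphi\geq g$ on $\bar\sO\cap\bar B$, and $\varphi\geq u_\eps$ on $\bar\sO\cap\partial B$ for all $\eps$. The equation rules out a positive maximum of $u_\eps-\varphi$ on $\bar\sO\cap\bar B$. Hence $\limsup_{x\to x^0}u(x)\leq g(x^0)+\delta$, and the lower bound is symmetric.
\end{proof}

\begin{cor}[Uniqueness in law]
Let $\sO$ be any open set, let $A$ be admissible on $\sU$, and let $\sU'\Subset\sU$ be open. From each point of $\bar\sO\cap\sU'$, the equation
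\[
dX=b(X)\,dt+\sqrt{2\vartheta(X)a(X)}\,dW
\]
has an $\bar\sO$-valued weak solution up to the first exit from $\sU'$, and the law of the stopped process is unique.
\end{cor}

\begin{proof}
Take $c=0$ and $0\leq\eta\in C_0^\infty(\sU)$ with $\eta=1$ near $\overline{\sU'}$. By Theorem \ref{thm:main}, the local operator $-\eta A$ generates a conservative Feller semigroup for which the smooth functions are a core. Its martingale problem is therefore well posed, with continuous paths, and so is the stopped problem \cite[Chapter 4, Theorems 2.7, 4.1, and 6.1, and Proposition 2.9]{EK}.
\end{proof}

\section{Parabolic equations on shrinking domains}\label{sec:shrinking}

We shall approximate the Cauchy problem by problems of the following kind, whose solutions are known in advance to be smooth.

\begin{hyp}[Shrinking smooth domains]\label{hyp:shrinking}
Let $T>0$, let $L\geq1$ be an integer, and set $\tau=T/L$ and $t_i=i\tau$. For $1\leq i\leq L$ we are given
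\begin{enumerate}
\item bounded open sets $\Omega_1\supset\dots\supset\Omega_L$ with smooth boundaries;
\item functions $\theta_i\in C^\infty(\RR^d)$ with $\theta_i>0$ on $\Omega_i$, and with $\theta_i=0$ and $D\theta_i\neq0$ on $\partial\Omega_i$;
\item uniformly elliptic operators $P_i=\Delta_{g_i}+Y_i+\gamma_i$ on $\RR^d$, where $g_i$ is a smooth Riemannian metric, $Y_i$ a smooth vector field, and $\gamma_i$ a smooth function.
\end{enumerate}
\end{hyp}

In Sections \ref{sec:shrinking}--\ref{sec:schauder}, constants depend only on $d$, $s$, $T$, the ellipticity of the $P_i$, and uniform bounds on $\RR^d$ for finitely many derivatives of the $\theta_i$ and of the coefficients of $P_i$ and $(P_{i+1}-P_i)/\tau$. They do \emph{not} depend on $L$, on the sets $\Omega_i$, or on a lower bound for $|D\theta_i|$ along $\partial\Omega_i$. We write $\Omega(t),\theta(\cdot,t),P(t)$ for $\Omega_i,\theta_i,P_i$ when $t_{i-1}<t\leq t_i$, with $i=1$ when $t=0$.

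\begin{lem}[Existence for one time step]\label{lem:step}
For $h\in C^\infty(\bar\Omega_i)$, there is a unique $v\in C^\infty(\bar\Omega_i\times[0,\infty))$ with $v_t=P_i(\theta_iv)$ and $v(0)=h$.
\end{lem}

\begin{proof}
We drop the index $i$. On $\partial\Omega$ we have $P(\theta v)=2\langle\nabla\theta,\nabla v\rangle+(P\theta)v$, and $\nabla\theta$ points inward. The parabolic maximum principle therefore holds without boundary data, and this gives uniqueness.

The set $\Sigma=\{(x,\xi)\in\bar\Omega\times\RR^4:|\xi|^2=\theta(x)\}$ is a closed smooth manifold. For a vector field $X$ on $\RR^d$, the fields $X^{(m)}=\xi_mX+\frac12(X\theta)\partial_{\xi_m}$, $1\leq m\leq4$, are tangent to $\Sigma$. On functions of $x$,
\[
\sum_m\bigl(X^{(m)}\bigr)^2=\theta X^2+2(X\theta)X,\qquad\sum_m\xi_mX^{(m)}=\theta X .
\]
Write $P=\sum_{l=1}^dX_l^2+X_0+\gamma$. Then $v\mapsto P(\theta v)$ lifts to the $O(4)$-invariant operator
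\[
\sum_{l,m}\bigl(X_l^{(m)}\bigr)^2+\sum_m\xi_mX_0^{(m)}+P\theta
\]
on $\Sigma$. The Cauchy problem for such an operator on a closed manifold has a unique smooth solution, given by the Feynman--Kac formula for its smooth stochastic flow \cite[Chapter V, Section 3]{IW}. The solution with datum $h$ is $O(4)$-invariant by uniqueness. By Whitney's theorem on even functions \cite{Whitney43}, it descends to a smooth function on $\bar\Omega\times[0,\infty)$.
\end{proof}

Solving step by step, and restricting to the smaller domain at each $t_i$, defines operators $U(t,\sigma):C^\infty(\bar\Omega(\sigma))\to C^\infty(\bar\Omega(t))$, for $0\leq\sigma\leq t\leq T$, such that $v(t)=U(t,\sigma)h$ solves
\begin{equation}\label{eq:v}
v_t=P(\theta v)
\end{equation}
with $v(\sigma)=h$. We can then solve
\begin{equation}\label{eq:w}
w_t=\theta Pw,\qquad w(0)=f\in C^\infty(\bar\Omega_1).
\end{equation}
Indeed, on $[t_{i-1},t_i]$ let $v$ solve \eqref{eq:v} with initial value $P_iw(t_{i-1})$, and put $w(t)=w(t_{i-1})+\theta_i\int_{t_{i-1}}^tv$. Then $(P_iw-v)_t=0$, so $v=P_iw$. This construction gives
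\begin{equation}\label{eq:duhamel}
P(t)w(t)=U(t,\sigma)P(\sigma)w(\sigma)+\sum_{i\geq1,\ \sigma\leq t_i<t}U(t,t_i)(P_{i+1}-P_i)w(t_i).
\end{equation}
The maximum principle yields
\begin{equation}\label{eq:sup}
\sup|U(t,\sigma)h|\leq C\sup|h|,\qquad\sup|w(t)|\leq C\sup|f| .
\end{equation}
We let $\mu$ be the sum of Lebesgue measure on $[0,T]$ and point masses of size $\tau$ at $t_1,\dots,t_{L-1}$. Its total mass is at most $2T$.

\section{Estimates for the differentiated equation}\label{sec:energy}

In this section we prove a pointwise bound and smoothing estimates for \eqref{eq:v}, and we identify the balls on which they can be converted into polynomial approximations. For $x\in\RR^d$, $r>0$, and a starting time $\sigma$, define the \emph{rate} and the \emph{diffusion length} by
\[
\lambda_r(x,t):=\frac{|\theta(x,t)|}{r^2}+\frac{|D\theta(x,t)|}{r},\qquad
\ell(x,t)^2:=\int_\sigma^t|\theta(x,t')|\,dt'+\Bigl(\int_\sigma^t|D\theta(x,t')|\,dt'\Bigr)^2 .
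\]
The function $\ell$ is bounded and is non-decreasing in $t$. It is uniformly Lipschitz in $x$, because $|D(\ell^2)|\leq C\ell$. Moreover,
\begin{equation}\label{eq:rate}
\int_\sigma^t\lambda_r(x,t')\,dt'\leq\frac{\ell(x,t)^2}{r^2}+\frac{\ell(x,t)}{r} .
\end{equation}

\subsection{Pointwise and energy estimates}

\begin{lem}[Propagation of vanishing order]\label{lem:barrier}
If $|h(z)|\leq|z-x|^{s-2}$ on $\Omega(\sigma)$, then
\[
|U(t,\sigma)h(z)|\leq C(\ell(x,t)+|z-x|)^{s-2}\quad\text{on }\Omega(t).
\]
\end{lem}

\begin{proof}
Let $R>\ell(x,t)$ and $\varrho(z)=(R^2+|z-x|^2)^{1/2}$. By Taylor's theorem, $|\theta|\varrho^{-2}+|D\theta|\varrho^{-1}\leq C(1+\lambda_R)$, where $\lambda_R=\lambda_R(x,\cdot)$. Hence $P(\theta\varrho^{s-2})\leq C(1+\lambda_R)\varrho^{s-2}$, and
\[
\varrho^{s-2}\exp\Bigl(C\int_\sigma^{t'}(1+\lambda_R)\Bigr)
\]
is a supersolution to \eqref{eq:v}. The exponential is bounded for $t'\leq t$ by \eqref{eq:rate}. Apply the maximum principle and let $R\downarrow\ell(x,t)$.
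\end{proof}

In the next two lemmas, $\nabla$, $\Delta$, tensor norms, and volume refer to the metric of the current time step. For an integer $m\geq0$, set
\[
q_m(v):=\sum_{0\leq2j\leq m}(2m^2+1)^j\,|\nabla^{m-2j}\Delta^jv|^2 ,
\]
so that $|\nabla^mv|^2\leq q_m(v)\leq C|\nabla^mv|^2$.

\begin{lem}[Weighted energy inequality]\label{lem:energy}
Let $v$ be a smooth solution to \eqref{eq:v} during one time step, let $0\leq m\leq N$, and let $W\geq0$ be a Lipschitz function with $|\nabla W|^2/W$ bounded. Then
\begin{multline}\label{eq:energy}
\int_\Omega W\partial_tq_m(v)+\int_\Omega W\theta|\nabla^{m+1}v|^2\\
\leq C\int_\Omega W\sum_{l\leq m}|\nabla^lv|^2+C\int_\Omega\Bigl(\theta\frac{|\nabla W|^2}{W}+|\nabla\theta||\nabla W|\Bigr)|\nabla^mv|^2 .
\end{multline}
\end{lem}

\begin{proof}
We write $\equiv$ and $\preceq$ for equality and inequality up to terms bounded by the right-hand side of \eqref{eq:energy}. Let $n=m-2j$ and
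\[
V_j=\nabla^n\Delta^jv,\qquad\cB_j=\int_{\partial\Omega}W|\nabla\theta||V_j|^2 .
\]
The outward normal is $-\nabla\theta/|\nabla\theta|$, so the divergence theorem gives
\begin{equation}\label{eq:divergence}
\int_\Omega W\langle\nabla_{\nabla\theta}V_j,V_j\rangle\equiv-\tfrac12\cB_j .
\end{equation}
Commuting two covariant derivatives lowers the order by two. Hence the Leibniz rule yields
\[
\partial_tV_j=\theta\Delta V_j+2(j+1)\nabla_{\nabla\theta}V_j+\theta\nabla_YV_j+Z_j+O\Bigl(\sum_{l\leq m}|\nabla^lv|\Bigr),
\]
where
\[
(Z_j)_{i_1\dots i_n}=\sum_{p=1}^n\nabla_{i_p}\theta\,(\nabla^{n-1}\Delta^{j+1}v)_{i_1\dots\widehat{i_p}\dots i_n}.
\]
Pair this with $WV_j$ and integrate the first term by parts. Using \eqref{eq:divergence} and the Cauchy--Schwarz inequality, we find
\[
\tfrac12\int_\Omega W\partial_t|V_j|^2+\tfrac12\int_\Omega W\theta|\nabla V_j|^2\preceq-(j+\tfrac12)\cB_j+\int_\Omega W\langle Z_j,V_j\rangle .
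\]

If $n=0$, then $Z_j=0$. If $n=1$, put $y=\Delta^jv$ and use Rellich's identity,
\[
\Delta y\,\langle\nabla\theta,\nabla y\rangle=\Div\bigl(\langle\nabla\theta,\nabla y\rangle\nabla y-\tfrac12|\nabla y|^2\nabla\theta\bigr)+O(|\nabla y|^2).
\]
The outward component of this vector field is at most $\frac12|\nabla\theta||\nabla y|^2$, so $\int_\Omega W\langle Z_j,V_j\rangle\preceq\frac12\cB_j$.

If $n\geq2$, then $\nabla^{n-1}\Delta^{j+1}v=\nabla V_{j+1}$. In each of the $n$ terms, integrate by parts to remove this derivative from $V_{j+1}$. The boundary integral is at most $(\cB_j\cB_{j+1})^{1/2}$. The resulting divergence of $V_j$ equals $\nabla V_{j+1}$, with the derivative in the direction of the index $i_p$, up to terms of order less than $m$. The interior integral is therefore
\[
\equiv-\int_\Omega W\langle V_{j+1},\nabla_{\nabla\theta}V_{j+1}\rangle\equiv\tfrac12\cB_{j+1}.
\]
Thus $\int_\Omega W\langle Z_j,V_j\rangle\preceq\frac14\cB_j+2m^2\cB_{j+1}$.

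In every case the boundary terms total at most $-j\cB_j+2m^2\cB_{j+1}$, where the second term is absent if $n\leq1$. Their sum with the weights $(2m^2+1)^j$ is non-positive, and \eqref{eq:energy} follows.
\end{proof}

We say that $v$ is a \emph{solution in a ball} on $[\sigma,t]$ if it is a smooth solution to \eqref{eq:v} during each time step and has no jump inside that ball at the times $t_i$.

\begin{lem}[Propagation of regularity and smoothing]\label{lem:smoothing}
There is a constant $\delta\in(0,\frac12]$ such that the following hold.
\begin{enumerate}
\item\label{item:a} $\|U(t,\sigma)h\|_{H^N(\Omega(t))}\leq C\|h\|_{H^N(\Omega(\sigma))}$.
\item\label{item:b} Let $R=\ell(x,t)>0$. If $v$ is a solution in $B(x,R)$ on $[\sigma,t]$, with $|v|\leq1$ there, then
\[
\|v(t)\|_{H^N(\Omega(t)\cap B(x,\delta R))}\leq CR^{d/2-N}.
\]
\item\label{item:c} Let $0<R\leq1$. If $v$ is a solution in $B(x,R)$ on $[\sigma,t]$, with $|v|\leq1$ and $v(\sigma)=0$ there, then
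\[
\|v(t)\|_{H^N(\Omega(t)\cap B(x,R/2))}\leq CR^{-N-1}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
For Item \eqref{item:a}, take $W=1$ in \eqref{eq:energy}, sum over $m\leq N$, and use Gronwall's inequality. At each $t_i$ the domain shrinks and the metric changes by $O(\tau)$, so the energy increases by a factor of at most $1+C\tau$.

For the other items, let $\eta(z)=(1-|z-x|/R)^+$. Set $\zeta=\eta\ell$ in Item \eqref{item:b} and $\zeta=\eta R$ in Item \eqref{item:c}, and let $W_m=\eta^2\zeta^{2m}$. In Item \eqref{item:b} we have $\ell\leq CR$ on $B(x,R)\times[\sigma,t]$. In both cases, therefore, $\zeta$ is bounded and uniformly Lipschitz in space and, for $m\geq1$,
\[
|\nabla W_m|\leq C\eta^2\zeta^{2m-1},\qquad\partial_tW_m\leq CW_{m-1}\theta+C\eta^2\zeta^{2m-1}|\nabla\theta|\quad\text{on }\Omega .
\]
Define
\[
E_m=\int_\Omega W_mq_m(v),\quad\cD_m=\int_\Omega W_m\theta|\nabla^{m+1}v|^2,\quad I_m=\int_\Omega\eta^2\zeta^{2m-1}|\nabla\theta||\nabla^mv|^2 .
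\]
For $m\geq1$, Lemma \ref{lem:energy} gives $E_m'+\cD_m\leq C(\sum_{l\leq m}E_l+\cD_{m-1}+I_m)$.

To estimate $I_m$, let $X=\nabla\theta/(\zeta^2+|\nabla\theta|^2)^{1/2}$ where $\zeta>0$. Then $|X|\leq1$ and $|\nabla\theta|\leq\zeta+\langle X,\nabla\theta\rangle$. The field $\eta^2\zeta^{2m-1}X$, extended by zero, is Lipschitz with derivative bounded by $CW_{m-1}$. Since $\theta=0$ on $\partial\Omega$, integration by parts yields
\[
I_m\leq E_m+C\cD_{m-1}+2(\cD_{m-1}\cD_m)^{1/2}.
\]
Consequently,
\[
E_m'+\tfrac12\cD_m\leq C\sum_{l\leq m}E_l+C\cD_{m-1},\qquad1\leq m\leq N .
\]
For $m=0$, Lemma \ref{lem:energy} and the bound $|v|\leq1$ give $E_0'+\cD_0\leq CR^d(1+\lambda_R)$, where $\lambda_R=\lambda_R(x,\cdot)$. For a small constant $\eps>0$, the sum $E=\sum_{m\leq N}\eps^mE_m$ therefore obeys
\[
E'\leq CE+CR^d(1+\lambda_R).
\]
Since $W_m\leq CW_l$ for $l\leq m$, it increases by a factor of at most $1+C\tau$ at each $t_i$. In both cases $E(\sigma)\leq CR^d$.

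In Item \eqref{item:b}, we have $\int_\sigma^t\lambda_R\leq2$ by \eqref{eq:rate}, and $\zeta(\cdot,t)\geq R/4$ on $B(x,\delta R)$ if $\delta$ is small. In Item \eqref{item:c}, we have $\int_\sigma^t\lambda_R\leq CR^{-2}$, and $\zeta\geq R/2$ on $B(x,R/2)$. Gronwall's inequality gives both conclusions.
\end{proof}

\subsection{Active balls}

Let $K\geq1$ be a bound for the operator norm of $D^2\theta$. For $x\in\bar\Omega(t)$, we call $B(x,r)$ \emph{active} at time $t$ if $\lambda_r(x,t)\geq200K$. If it is not active and $r\leq1$, then
\begin{equation}\label{eq:inactive}
|\partial^\beta\theta(\cdot,t)|\leq Cr^{2-|\beta|}\quad\text{on }\bar B(x,r),\qquad|\beta|\leq k .
\end{equation}

\begin{lem}[The domain is fat in an active ball]\label{lem:active}
Let $B(x,r)$ be active at time $t$ and let $G=\bar\Omega(t)\cap\bar B(x,r)$. For each $z\in G$, the set $\bar\Omega(t)\cap B(z,r/2)$ contains a ball of radius $r/10$. Moreover, for $v\in C^\infty(\bar\Omega(t))$,
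\begin{equation}\label{eq:sobolev}
\osc_{N-1}(v,G)\leq Cr^{N-d/2}\|v\|_{H^N(\Omega(t)\cap B(x,4r))} .
\end{equation}
\end{lem}

\begin{proof}
We claim there is a ball $B^*\subset B(x,4r)$ of radius $r$ such that, for each $z\in G$, the convex hull $H_z$ of $\{z\}\cup B^*$ lies in $\bar\Omega(t)$.

Suppose $|D\theta(x)|\geq40Kr$. Let $e=D\theta(x)/|D\theta(x)|$ and $B^*=B(x+3re,r)$. For $y\in B^*$ we have $\langle y-z,e\rangle\geq r$ and $|y-z|\leq5r$. Hence $\langle D\theta,y-z\rangle\geq40Kr^2-20Kr^2>0$ on $B(x,4r)$, and $\theta$ increases along the segment from $z$ to $y$. If $z\in\Omega(t)$, this segment cannot meet $\partial\Omega(t)$, where $\theta=0$. Boundary points $z$ follow by approximation.

If instead $|D\theta(x)|<40Kr$, then $\theta(x)\geq160Kr^2$, so $\theta>0$ on $B(x,2r)$. That ball then lies in $\Omega(t)$, and we take $B^*=B(x,r)$. This proves the claim.

Contracting $B^*$ toward $z$ by the factor $1/10$ gives the first assertion. Let $Q$ be the Taylor polynomial of $v$ of degree $N-1$, averaged over $B^*$. Sobolev's representation formula \cite[Section 4.2]{BS} gives
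\[
|v(z)-Q(z)|\leq C\int_{H_z}|z-y|^{N-d}|D^Nv(y)|\,dy ,
\]
and \eqref{eq:sobolev} follows from the Cauchy--Schwarz inequality.
\end{proof}

\section{H\"older estimates independent of the domain}\label{sec:schauder}

Let $w$ solve \eqref{eq:w}. The quantities $|w(t)|_B$ and $[w(t)]_B$ are taken relative to $\Omega(t)$. We prove an estimate on one ball and then remove its error terms by a weighted Gronwall argument.

\begin{prop}[Estimate on a ball]\label{prop:ball}
Let $0\leq\sigma\leq t\leq T$, let $B$ be a ball of radius $\rho\leq1$, and set
\[
M:=[w(\sigma)]_{2B}+\int_{[\sigma,t)}[w(t')]_{2B}\,d\mu(t')+\rho^{-N-1}\sup_{\sigma\leq t'\leq t}|w(t')|_{2B}.
\]
Then
\begin{align}
[w(t)]_B&\leq CM,\label{eq:seminorm}\\
|w(t)|_B&\leq Cr^\alpha M+Cr^{-k}\bigl(|w(\sigma)|_B+\sup|w|\bigr),\qquad0<r\leq\rho/16 .\label{eq:interpolation}
\end{align}
\end{prop}

Inequality \eqref{eq:interpolation} replaces the usual interpolation inequality, which is not uniform over thin domains.

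\begin{proof}
Write $m(t')=[w(t')]_{2B}$ and $\sfn=\sup_{[\sigma,t]}|w(t')|_{2B}$. Throughout, $x\in\bar\Omega(t)\cap B$ and $r=2^{-j}\rho$ with $j\geq4$; it suffices to prove \eqref{eq:interpolation} for these radii. For a polynomial $Q$ of degree at most $N$, put $\|Q\|_{x,r}=\sup_{B(x,r)}|Q|$. This norm is comparable to $\max_\beta r^{|\beta|}|\partial^\beta Q(x)|$, and also to the supremum of $|Q|$ over any ball of radius $r/20$ in $B(x,r)$.

\begin{step}[Approximation in an active ball]\label{step:active}
Suppose $B(x,r)$ is active at $t^*\in(\sigma,t]$, and let $G=\bar\Omega(t^*)\cap\bar B(x,r)$. We claim that
\begin{equation}\label{eq:oscw}
\osc_N(w(t^*),G)\leq CMr^s .
\end{equation}
Let $v=Pw$ and $\lambda_r=\lambda_r(x,\cdot)$. We first prove that
\begin{equation}\label{eq:oscv}
\int_\sigma^{t^*}\lambda_r\osc_{N-1}(v,G)\,dt'\leq CMr^{s-2}.
\end{equation}
Since the domains shrink, \eqref{eq:sobolev} applies on $G$ at every time $t'\leq t^*$.

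Each datum in \eqref{eq:duhamel} has the form $h$ or $\tau h$. Here $h=P'w(\sigma')$, the time $\sigma'$ is $\sigma$ or some $t_i$, and $P'$ is a second-order operator with controlled coefficients. Choose a standard cutoff $\eta\in C_0^\infty(B(x,\rho))$ equal to one on $B(x,\rho/2)$, and split
\[
h=\eta P'J_xw+\eta P'(w-J_xw)+(1-\eta)h .
\]
Let $v=v_1+v_2+v_3$ be the corresponding splitting of \eqref{eq:duhamel}.

By Lemma \ref{lem:smoothing} \eqref{item:a}, $\|v_1\|_{H^N}\leq C\rho^{-N}\sfn$. By \eqref{eq:sup}, $|v_1|+|v_2|\leq C\sfn$. Hence $v_3$ is a solution in $B(x,\rho/2)$, is bounded there by $C\sfn$, and vanishes there initially. Lemma \ref{lem:smoothing} \eqref{item:c} and \eqref{eq:sobolev} now give
\[
\osc_{N-1}(v_1+v_3,G)\leq Cr^{N-d/2}\rho^{-N-1}\sfn\leq CMr^s .
\]
Since $\lambda_r\leq Cr^{-2}$, this part of $v$ obeys \eqref{eq:oscv}.

Consider one term $\tilde v(t')=U(t',\sigma')\bigl(\eta P'(w-J_xw)\bigr)$ of $v_2$. Its datum is bounded by $Cm(\sigma')|z-x|^{s-2}$. Let $\ell=\ell(x,t')$ be the diffusion length with starting time $\sigma'$. If $\delta\ell\leq4r$, Lemma \ref{lem:barrier} gives $|\tilde v(t')|\leq Cm(\sigma')r^{s-2}$ on $G$. If $\delta\ell>4r$, then Lemma \ref{lem:barrier}, Lemma \ref{lem:smoothing} \eqref{item:b}, and \eqref{eq:sobolev} give
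\[
\osc_{N-1}(\tilde v(t'),G)\leq Cm(\sigma')\ell^{s-2}(r/\ell)^{N-d/2}.
\]
Let $\Lambda(t')=\int_{\sigma'}^{t'}\lambda_r$. By the choice of $N$ and \eqref{eq:rate}, in both cases
\[
\osc_{N-1}(\tilde v(t'),G)\leq Cm(\sigma')r^{s-2}(1+\ell/r)^{-4}\leq Cm(\sigma')r^{s-2}(1+\Lambda(t'))^{-2}.
\]
But $\int\lambda_r(1+\Lambda)^{-2}\,dt'\leq1$. Summing over the terms of $v_2$ proves \eqref{eq:oscv}.

Now $w(t^*)=w(\sigma)+\int_\sigma^{t^*}\theta v\,dt'$ on $G$, and $\osc_N(w(\sigma),G)\leq m(\sigma)r^s$. Write $\theta=\theta'+\theta''$, where $\theta'$ is the affine Taylor polynomial at $x$. On $G$ we have $|\theta'|\leq r^2\lambda_r$, so
\[
\osc_N(\theta'v,G)\leq r^2\lambda_r\osc_{N-1}(v,G),
\]
and \eqref{eq:oscv} controls the time integral of this term. Finally, $\theta''v=\theta''PJ_xw+\theta''P(w-J_xw)$. The first summand differs from its Taylor polynomial by at most $C\sfn r^{k+1}$. The second is at most $Cm(t')r^s$, because $|\theta''|\leq Cr^2$. This proves \eqref{eq:oscw}.
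\end{step}

\begin{step}[Evolution after the last active time]
Let $t^*=t^*(x,r)$ be the last time in $(\sigma,t]$ at which $B(x,r)$ is active, and let $Q^*$ be a polynomial realizing \eqref{eq:oscw}. A last such time exists, if there is any, because the time steps are closed on the right. If there is none, set $t^*=\sigma$ and $Q^*=J_xw(\sigma)$. For $t^*\leq t'\leq t$, define
\[
F_x:=J_x(\theta PJ_xw),\qquad Q_{x,r}(t'):=Q^*+\int_{t^*}^{t'}F_x .
\]
We have $|F_x-\theta PJ_xw|\leq C\sfn r^{k+1}$ on $B(x,2r)$. After $t^*$, \eqref{eq:inactive} therefore gives $|w_t-F_x|\leq C(m+\sfn)r^s$ on $\bar\Omega\cap\bar B(x,r)$. Hence
\begin{equation}\label{eq:approx}
|w(t')-Q_{x,r}(t')|\leq CMr^s\quad\text{on }\bar\Omega(t')\cap\bar B(x,r),\qquad t^*\leq t'\leq t .
\end{equation}
Using the ball supplied by Lemma \ref{lem:active} when $t^*>\sigma$, we also obtain
\begin{equation}\label{eq:Qstar}
\|Q^*\|_{x,r}\leq C\Bigl(|w(\sigma)|_B+\sup_{\bar\Omega(t^*)\cap2B}|w(t^*)|+Mr^s\Bigr).
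\end{equation}
\end{step}

\begin{step}[Compatibility of the polynomials]
Let $y\in\bar\Omega(t)\cap B$ with $|x-y|\leq r/2$. We claim that
\begin{equation}\label{eq:compatible}
\|Q_{x,r}(t)-Q_{y,r/2}(t)\|_{x,r}\leq CMr^s .
\end{equation}
Let $t'=\max\{t^*(x,r),t^*(y,r/2)\}$. We first verify the bound at time $t'$. If $t'=\sigma$, the two polynomials are $J_xw(\sigma)$ and $J_yw(\sigma)$, and the bound follows from the definition of $m(\sigma)$. If $t'>\sigma$, one of the two balls is active at $t'$. By Lemma \ref{lem:active}, the set $\bar\Omega(t')\cap B(y,r/2)$ then contains a ball of radius $r/20$. On that ball both polynomials are within $CMr^s$ of $w(t')$, by \eqref{eq:approx}, and the bound follows.

After $t'$ the ball $B(x,r)$ is inactive, so on that ball
\[
|F_x-F_y|\leq|\theta P(J_xw-J_yw)|+C\sfn r^{k+1}\leq C(m+\sfn)r^s .
\]
Integration from $t'$ to $t$ gives \eqref{eq:compatible}.
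\end{step}

\begin{step}[Proof of \eqref{eq:seminorm}]\label{step:limit}
All functions in this step are evaluated at time $t$. With $y=x$, \eqref{eq:compatible} gives
\[
|\partial^\beta(Q_{x,r}-Q_{x,r/2})(x)|\leq CMr^{s-|\beta|}\quad\text{for all }\beta .
\]
At the largest radius, $r=\rho/16$, we have $\|Q_{x,r}\|_{x,r}\leq C(\sfn+Mr^s)\leq CMr^s$ by \eqref{eq:Qstar}. For $|\beta|>k$, summing over larger radii therefore yields $|\partial^\beta Q_{x,r}(x)|\leq CMr^{s-|\beta|}$. For $|\beta|\leq k$, summing over smaller radii shows that $\partial^\beta Q_{x,r}(x)$ converges as $r\to0$, with error at most $CMr^{s-|\beta|}$.

Thus there is a polynomial $Q$ of degree at most $k$ such that $\|Q_{x,r}-Q\|_{x,r}\leq CMr^s$ for all $r$. By \eqref{eq:approx}, $w-Q=O(|z-x|^s)$ on $\bar\Omega(t)$. Since $w$ is smooth and $\Omega(t)$ has smooth boundary, $Q=J_xw$. We have shown that
\begin{equation}\label{eq:taylor}
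\|Q_{x,r}(t)-J_xw(t)\|_{x,r}\leq CMr^s .
\end{equation}
If $0<|x-y|\leq\rho/32$, choose $r$ with $2|x-y|\leq r<4|x-y|$. Then \eqref{eq:compatible} and \eqref{eq:taylor} give
\[
|\partial^\beta(J_yw-J_xw)(y)|\leq CM|x-y|^{s-|\beta|},\qquad|\beta|\leq k.
\]
If $|x-y|>\rho/32$, the same inequality follows from $\sfn\leq M\rho^{N+1}$. This proves \eqref{eq:seminorm}.
\end{step}

\begin{step}[Proof of \eqref{eq:interpolation}]
Replacing $t$ by any $t'\in[t^*(x,r),t]$ does not change $t^*(x,r)$ and does not increase $M$. Hence \eqref{eq:taylor} holds at all these times. By \eqref{eq:inactive} and the Leibniz rule, after $t^*$ we have
\[
\|F_x\|_{x,r}\leq C\|J_xw\|_{x,r}\leq C\|Q_{x,r}\|_{x,r}+CMr^s .
\]
Gronwall's inequality, \eqref{eq:Qstar}, and \eqref{eq:taylor} now give
\[
\|J_xw(t)\|_{x,r}\leq C\bigl(|w(\sigma)|_B+\sup|w|+Mr^s\bigr),
\]
and \eqref{eq:interpolation} follows.\qedhere
\end{step}
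\end{proof}

\begin{thm}[Local H\"older estimate]\label{thm:local}
Let $B_0$ be a ball of radius at most one and let $0\leq\sigma\leq t\leq T$. Then
\[
|w(t)|_{\frac12B_0}+[w(t)]_{\frac12B_0}\leq C\bigl(|w(\sigma)|_{B_0}+[w(\sigma)]_{B_0}+\sup|w|\bigr),
\]
where $C$ also depends on the radius of $B_0$.
\end{thm}

\begin{proof}
For $x\in B_0$, let $d_x=\dist(x,\partial B_0)$ and $B_x=B(x,d_x/4)$. Put $p=N+1$ and $q=kp/\alpha$, and define
\[
\cN=\sup_{x\in B_0,\ \sigma\leq t'\leq t}d_x^q\,|w(t')|_{B_x},\qquad\cM(t')=\sup_{x\in B_0}d_x^{q+p}\,[w(t')]_{B_x}.
\]
Both are bounded, since $w$ is smooth on each of finitely many compact cylinders with smooth base. For $y\in2B_x$ we have $d_y\geq d_x/2$. Treating pairs of points at distance at least $d_x/8$ separately, we find
\[
|w(t')|_{2B_x}\leq Cd_x^{-q}\cN,\qquad[w(t')]_{2B_x}\leq Cd_x^{-q-p}(\cM(t')+\cN).
\]
Hence \eqref{eq:seminorm} yields
\[
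\cM(t')\leq C\Bigl(\cM(\sigma)+\cN+\int_{[\sigma,t')}\cM\,d\mu\Bigr),
\]
and Gronwall's inequality gives $\cM(t')\leq C(\cM(\sigma)+\cN)$. Now apply \eqref{eq:interpolation} to $B_x$ with $r=\eps d_x^{p/\alpha}$, where $\eps\leq1/64$. This gives
\[
\cN\leq C\eps^\alpha(\cM(\sigma)+\cN)+C\eps^{-k}\bigl(|w(\sigma)|_{B_0}+\sup|w|\bigr).
\]
For small $\eps$ we absorb $\cN$ into the left-hand side. Since $\cM(\sigma)\leq[w(\sigma)]_{B_0}$, the theorem follows.
\end{proof}

\section{Smooth solvability on arbitrary open sets}\label{sec:proof}

It remains to approximate the operator $A$ by systems obeying Hypothesis \ref{hyp:shrinking} and to pass to the limit.

\begin{proof}[Proof of Theorem \ref{thm:main}]
\setcounter{step}{0}
Replacing $\sO$ by $\Int\bar\sO$ changes neither $\bar\sO$ nor admissibility. We may therefore assume that the flow $\phi_t$ of $b$ obeys $\phi_t(\sO)\subset\sO$ for $t\geq0$. Fix $T>0$ and $f\in C^\infty(\bar\sO)$.

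\begin{step}[Removal of the drift]
The operator $\langle b,D\rangle-c$ generates the group
\[
G_tw=\exp\Bigl(-\int_0^tc\circ\phi_{t'}\,dt'\Bigr)\,w\circ\phi_t .
\]
The function $u(t)=G_tw(t)$ solves $u_t+Au=0$ on $\sO$ if and only if
\begin{equation}\label{eq:lagrangian}
w_t=(\vartheta\circ\phi_{-t})\,P^tw\quad\text{on }\phi_t(\sO),\qquad\text{where }P^tw:=G_{-t}\tr(aD^2G_tw).
\end{equation}
The operators $P^t$, for $0\leq t\leq T$, are uniformly elliptic and depend smoothly on $t$. The sets $\phi_t(\sO)$ decrease as $t$ increases.
\end{step}

\begin{step}[Approximation]
Choose $0\leq\chi\in C_0^\infty(\RR^d)$ which is positive exactly on $\sO$. For large $L$, with $\tau=T/L$ and $t_i=i\tau$, set
\[
P_i=P^{t_i},\qquad\theta_i=(\vartheta+\tau\chi)\circ\phi_{-t_i}-\eps_i,\qquad\Omega_i=\phi_{t_i}(\sO)\cap\{\theta_i>0\}.
\]
Here $\eps_i\in(0,\tau^2)$ is a regular value of $\vartheta+\tau\chi$, supplied by Sard's theorem. That function is positive on $\sO$ and zero on $\partial\sO$, so $\Omega_i$ has smooth boundary and $\Omega_i\Subset\phi_{t_i}(\sO)$. Since $\Omega_{i+1}\Subset\phi_{t_i}(\sO)$, we can choose $\eps_L,\dots,\eps_1$, in this order, so that $\Omega_{i+1}\subset\Omega_i$.

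Hypothesis \ref{hyp:shrinking} holds. Because $\tau\chi\to0$ in every $C^m$ norm, for each $s$ and all sufficiently large $L$ its constants depend only on $d$, $s$, $T$, and the coefficients of $A$. Every compact subset of
\[
\mathscr Q=\{(x,t):0\leq t\leq T,\ x\in\phi_t(\sO)\}
\]
lies in $\{(x,t):x\in\Omega(t)\}$ for large $L$.
\end{step}

\begin{step}[Passage to the limit]\label{step:passage}
Let $w^L$ solve \eqref{eq:w}. Apply Theorem \ref{thm:local}, with $\sigma=0$, to every unit ball. By \eqref{eq:sup} and Whitney's theorem, $w^L(t)$ has an extension to $\RR^d$ with $C^s$ norm at most $C\|f\|_s$. This holds for every $s$ once $L$ is large, and the equation bounds $w^L_t$.

A subsequence therefore converges locally uniformly on $\mathscr Q$, with all its spatial derivatives, to a solution $w$ of \eqref{eq:lagrangian}. For fixed $t$ and $s$, a further subsequence of the extensions converges to an extension of $w(t)$. Hence $u(t)=G_tw(t)$ obeys
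\begin{equation}\label{eq:final}
u(t)\in C^\infty(\bar\sO),\qquad\|u(t)\|_s\leq C\|f\|_s,\qquad0\leq t\leq T .
\end{equation}
The equation makes $t\mapsto u(t)$ Lipschitz in $C(\bar\sO)$. By \eqref{eq:final} and compactness, $t\mapsto Au(t)$ is then continuous. Thus $u\in C^1([0,T];C(\bar\sO))$, with $u_t+Au=0$ on $\bar\sO$ and $u(0)=f$.
\end{step}

\begin{step}[The semigroup]
By Lemma \ref{lem:mp}, any solution in this class obeys
\[
\sup u(t)^+\leq\exp(-t\min_{\bar\sO}c)\,\sup f^+ .
\]
It is therefore unique. The maps $S_tf=u(t)$ form a positive semigroup on $C^\infty(\bar\sO)$, which extends by density to a strongly continuous semigroup on $C(\bar\sO)$. The space $C^\infty(\bar\sO)$ is dense, invariant, and contained in the domain of the generator, so it is a core \cite[Chapter 1, Proposition 3.3]{EK}.

Mollifying an extension of $f$ shows that the estimate in \eqref{eq:final} holds for all $f\in C^s(\bar\sO)$. Taking $T=1$ and iterating proves Item \eqref{item:global}.
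\end{step}

\begin{step}[Smoothing at a non-trapped point]
Let $x$ be non-trapped, and choose $t^\circ>0$ with $\vartheta(\phi_{t^\circ}(x))>0$. Then $\phi_{t^\circ}(x)\in\sO$. Take $T=t^\circ+1$ and $y=\phi_T(x)$, so that $\phi_{-1}(y)=\phi_{t^\circ}(x)$. For some $\eps\in(0,1)$ and all large $L$, the cylinder $B(y,2\eps)\times[1-\eps,1]$ lies in the domain of $w^L$, and $\theta\geq\eps$ on it.

On that cylinder, \eqref{eq:w} is uniformly parabolic, with coefficients that are smooth in space uniformly in time. For $B_0=B(y,\eps)$, the usual interior estimates for spatial derivatives and \eqref{eq:sup} give
\[
|w^L(1)|_{B_0}+[w^L(1)]_{B_0}\leq C\sup|f| .
\]
Theorem \ref{thm:local}, with $\sigma=1$ and $t=T$, gives a bound of the same form for $w^L(T)$ on $\frac12B_0$. Extend $w^L(T)$ from $\bar\Omega(T)\cap\frac14\bar B_0$ by Whitney's theorem and pass to the limit as in Step \ref{step:passage}. If $B\ni x$ is a ball with $\phi_T(B)\subset\frac14B_0$, we obtain
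\[
\|S_Tf\|_{C^s(\overline{\sO\cap B})}\leq C\sup|f| .
\]
The ball $B$ does not depend on $s$, and the inequality extends by density to $f\in C(\bar\sO)$. This proves Item \eqref{item:smoothing}.\qedhere
\end{step}
\end{proof}

\end{document}
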